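\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{{\bf k}}
\newcommand{\D}{{\bf D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{\widehat{H}}

\title{Wave functions of Airy structures\\ and division by the Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Wave function of an Airy structure}

The theory of Airy structures rests on a theorem of Kontsevich and Soibelman ([KS], Theorem 2.4.2). It concerns differential operators $\HH_i=-\hbar\partial_i+\dots$, one for each variable, whose commutators lie in $\hbar J$, where $J$ is the left ideal they generate. The theorem says that the equations $\HH_i\psi=0$ have exactly one normalized solution $\psi=\exp(F/\hbar)$. The symmetry of the tensors produced by the topological recursion is a consequence.

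The usual proof solves the nonlinear equations for $F$ order by order, and shows at each order that an obstruction vanishes. In this paper we obtain $F$ without forming any approximate solution. The derivative $\partial_iF$ is the {\it remainder of $\hbar\partial_i$ on division by the Hamiltonians}.

\subsection{Ordered monomials in the Hamiltonians}

Every differential operator can be expanded in ordered monomials in the $\HH_i$, with functions as coefficients. By the remainder $\pi(A)$ of an operator $A$ we mean the constant term of this expansion. Modulo $\hbar J$ the order of factors in a monomial is irrelevant. It follows that $\pi(J)$ is divisible by every power of $\hbar$, and so is zero.

Thus the quotient by $J$ is the space of functions, and $\hbar\partial_i$ acts on it as $\hbar\partial_i+u_i$, where $u_i=\pi(\hbar\partial_i)$. Partial derivatives commute, so $\sum_iu_i\,dx^i$ is closed. Its primitive is $F$.

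\subsection{Comparison with known proofs}

The proof in [KS] is a double induction on genus and degree. For quadratic Hamiltonians, [ABCO] checks the symmetry directly from the recursion. The shortest proof known to us is that of [BCHORS], Theorem 2.10, a single induction on the total degree. It is written out in full, in a more general setting, in [BBD], Theorem 2.12. At each order this induction has three tasks:

\begin{itemize}
\item[a)] to isolate the next Taylor coefficient of $F$ in the nonlinear equations;
\item[b)] to conjugate the commutation relations by the approximate solution and extract their leading term, which shows that the error is closed;
\item[c)] to integrate the error.
\end{itemize}

In our proof a) and b) do not occur, and c) is done once. Their place is taken by Lemma \ref{division}, which is linear and does not involve $F$. The commutation relations are used once, to interchange two factors, with no counting of degrees. The same argument identifies $J$ as the annihilator of $\psi$ and gives a closed formula for $dF$.

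The closest earlier work is that of Bouchard, Creutzig and Joshi [BCJ] (see also [Bou], Section 2.5), who prove the statement about the annihilator. They eliminate derivatives from the Hamiltonians by repeated substitution, show that the resulting first order operators generate $J$, and show that these commute because $J$ contains no nonzero function. Then they apply the Poincar\'e lemma. So the content of Lemma \ref{division} is known, and our last step is theirs; a similar step appears in [BGKP], Lemma 2.3.5. Our contribution is the short proof of the lemma, which replaces their first three steps.

The reordering of monomials is borrowed from the proof of the Poincar\'e--Birkhoff--Witt theorem. In the special case when the $\HH_i$ span a Lie algebra, its enveloping algebra is used at the end of Section 2.4 of [KS] to show that the quotient by $J$ is topologically free over $\K[[\hbar]]$. We need no Lie algebra, and we use ordered monomials to construct $\psi$ itself.

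\subsection{Contents of the paper}

Section 2 contains the statement and the whole proof, in the generality of [KS]. None of the results cited above is used in it. In Section 3 we check that the proof applies to infinitely many variables, and we return to the topological recursion.

\section{Cyclic $DQ$-modules}

\subsection{Hamiltonians and wave functions}

We work over a field $\K$ of characteristic zero. Put $\OO=\K[[\hbar,x^1,\dots,x^N]]$ and $y_i=\hbar\partial_i$. The completed algebra of differential operators $\D$ consists of all series
$$A=\sum_{\alpha}f_\alpha\, y^\alpha,\qquad f_\alpha\in\OO,\quad y^\alpha=y_1^{\alpha_1}\cdots y_N^{\alpha_N},$$
multiplied according to the rules $y_iy_j=y_jy_i$ and $y_if=fy_i+\hbar\,\partial_if$ for $f\in\OO$. We write $Af$ for the product in $\D$, and $A(f)$ for the result of applying $A$ to $f$.

Give $x^i$ and $y_i$ degree $1$, and $\hbar$ degree $2$. Let $\D_{\ge d}$ and $\OO_{\ge d}$ consist of the series with no terms of degree less than $d$. Then $\D_{\ge d}\D_{\ge e}\subset\D_{\ge d+e}$, and $\D$ is complete in the topology of this filtration.

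For $F\in\OO_{\ge3}$ the operators $y_i+\partial_iF\in\D_{\ge1}$ obey the same rules as the $y_i$. Hence the substitution $y_i\mapsto y_i+\partial_iF$ defines a continuous algebra homomorphism $T_F:\D\to\D$ which fixes $\OO$. It is the formal conjugation $A\mapsto e^{-F/\hbar}Ae^{F/\hbar}$.

\begin{defn}
A {\bf wave function} is a formal expression $\psi=\exp(F/\hbar)$ with $F\in\OO_{\ge3}$ and $F|_{x=0}=0$. For $A\in\D$ the equation $A\psi=0$ means $T_F(A)(1)=0$.
\end{defn}

If $F=\sum\hbar^gS_{g,n}$ with $S_{g,n}$ homogeneous of degree $n$ in $x$, the conditions on $F$ read $S_{0,1}=S_{0,2}=0$ and $S_{g,0}=0$ for all $g$. This is the normalization of [KS].

Let $\HH_1,\dots,\HH_N\in\D$, and let $J$ be the closed left ideal which they generate. We assume:

\begin{itemize}
\item[1)] $\HH_i=-y_i+P_i$ with $P_i\in\D_{\ge2}$;
\item[2)] $[\HH_i,\HH_j]\in\hbar J$ for all $i,j$.
\end{itemize}

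The hypothesis of [KS], that $[\HH_i,\HH_j]=\hbar\sum_kg_{ij}^k\HH_k$ with arbitrary $g_{ij}^k\in\D$, implies 2).

\begin{thm}\label{main}
Under the conditions 1) and 2) there is exactly one wave function $\psi$ such that $\HH_i\psi=0$ for all $i$. Moreover, $J=\{A\in\D\,|\,A\psi=0\}$.
\end{thm}

\subsection{Division by the Hamiltonians}\label{sec: division}

Put $Y_i=-\HH_i$ and $Y^\alpha=Y_1^{\alpha_1}\cdots Y_N^{\alpha_N}$. By 1) we have $Y^\alpha-y^\alpha\in\D_{\ge|\alpha|+1}$. Hence the continuous map
$$\Phi:\D\to\D,\qquad\sum f_\alpha y^\alpha\mapsto\sum f_\alpha Y^\alpha$$
satisfies $(1-\Phi)\D_{\ge d}\subset\D_{\ge d+1}$, and it has the continuous inverse $\sum_{k\ge0}(1-\Phi)^k$. So every $A\in\D$ has a unique expansion $A=\sum f_\alpha Y^\alpha$. We define the {\bf remainder} of $A$ to be $\pi(A)=f_0$.

By construction $\pi$ is a continuous left $\OO$-linear projection of $\D$ onto $\OO$. It maps $\D_{\ge d}$ into $\OO_{\ge d}$, and its kernel is contained in $J$.

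\begin{lmm}\label{division}
We have $\pi(J)=0$. Consequently $J=\ker\pi$ and $\D=\OO\oplus J$.
\end{lmm}

{\it Proof.} Interchanging two adjacent factors in a product of the $Y$'s changes it by $A[Y_i,Y_j]B$, where $A$ and $B$ are products of the $Y$'s, possibly empty. By 2) this lies in $\hbar JB$, and $JB\subset J$ because $B=1$ or $B\in J$. Thus $Y^\alpha Y_j$ is congruent modulo $\hbar J$ to a non-empty ordered monomial. The latter has remainder zero, so
$$\pi(Y^\alpha Y_j)\in\hbar\,\pi(J).$$
Since $(\sum f_\alpha Y^\alpha)Y_j=\sum f_\alpha Y^\alpha Y_j$, the elements $Y^\alpha Y_j$ span a dense left $\OO$-submodule of $J$. Therefore $\pi(J)\subset\hbar^m\OO$ implies $\pi(J)\subset\hbar^{m+1}\OO$. We conclude that $\pi(J)\subset\bigcap_m\hbar^m\OO=0$. $\blacksquare$

\subsection{Proof of the theorem}\label{sec: proof}

By the Lemma, $\pi$ identifies the left $\D$-module $\D/J$ with $\OO$, the action being $A*f=\pi(Af)$. Functions act by multiplication, and
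$$y_i*f=\pi(fy_i+\hbar\,\partial_if)=(\hbar\partial_i+u_i)(f),\qquad u_i:=\pi(y_i)=\pi(P_i)\in\OO_{\ge2}.$$
Hence $0=[y_i,y_j]*1=\hbar(\partial_iu_j-\partial_ju_i)$. By the Poincar\'e lemma $u_i=\partial_iF$, where
\begin{equation}\label{primitive}
F=\int_0^1\sum_ix^i\,u_i(\hbar,tx)\,dt.
\end{equation}
Clearly $F\in\OO_{\ge3}$ and $F|_{x=0}=0$. The two continuous actions $A*f$ and $T_F(A)(f)$ agree when $A$ is a function or one of the $y_i$, so they agree for all $A$. Taking $f=1$ we get
$$T_F(A)(1)=\pi(A).$$
Thus the annihilator of $\psi=\exp(F/\hbar)$ is $\ker\pi=J$. In particular $\HH_i\psi=0$.

If a wave function $\exp(G/\hbar)$ is annihilated by all $\HH_i$, then it is annihilated by $J$, and so by $y_i-u_i$. This says that $\partial_iG=u_i$, whence $G=F$. $\blacksquare$

\begin{rmk}
Since $\pi(A)=(\Phi^{-1}A)(1)$, the proof gives the closed formula
$$\partial_iF=\sum_{k\ge0}\big((1-\Phi)^k\,y_i\big)(1).$$
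It also shows that $J=\sum_i\D\HH_i$ with no closure needed: expand an element of $\ker\pi$ and group the monomials $Y^\alpha$ by their last factor.
\end{rmk}

\section{Application to quantum Airy structures}

\subsection{The infinite-dimensional case}

Theorem 2.4.2 of [KS] is stated for finitely many variables, but spectral curves require infinitely many. Let $V$ be a vector space with basis $(x^i)$, indexed by any totally ordered set. Put $\OO=\prod_{g,n}\hbar^g\,Sym^n(V)$, with the topology of the filtration $\OO_{\ge d}$. Let $\D$ consist of all series $\sum f_\alpha y^\alpha$, where $\alpha$ runs over finitely supported multi-indices. These series act on $\OO$ preserving the filtration, and they are closed under composition by the Leibniz rule.

We give $\D$ the topology of convergence of each coefficient $f_\alpha$. Evaluation on monomials in $x$ shows that this is the topology of pointwise convergence on $\OO$. Hence left and right multiplications are continuous. The algebra $\D$ is complete, the ideals $\D_{\ge d}$ are closed, and every neighborhood of zero contains one of them.

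We write $Z_i\to0$ if every neighborhood of zero contains all but finitely many $Z_i$. For instance $y_i\to0$, and $\partial_iF\to0$ for every $F\in\OO$. The condition $\HH_i\to0$ is the usual finiteness assumption on Airy structures (continuity in [BCHORS], boundedness in [BCJ]).

\begin{prp}\label{infinite}
Theorem \ref{main} holds for any $V$, provided that $\HH_i\to0$.
\end{prp}

{\it Proof.} We only have to check that $\Phi$, $\Phi^{-1}$, $T_F$ and $F$ are well defined, and that the three maps are continuous.

Let $Z_i\in\D_{\ge1}$ and $Z_i\to0$. For fixed $f\in\OO$ and $d$, only finitely many of the functions $Z_{i_1}\cdots Z_{i_r}(f)$ are nonzero modulo $\OO_{\ge d}$. Indeed, we must have $r<d$, and there are finitely many choices for $i_r$, then for $i_{r-1}$, and so on. Hence the substitution $\sum f_\alpha y^\alpha\mapsto\sum f_\alpha Z^\alpha$ is well defined and continuous.

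For $Z_i=y_i+\partial_iF$ this gives $T_F$. It is multiplicative on finite sums, hence everywhere by continuity. For $Z_i=Y_i$ it gives $\Phi$. The inverse $\sum_k(1-\Phi)^k$ is continuous, since it is a finite sum modulo each $\D_{\ge d}$. So $\pi$ is continuous and $u_i=\pi(y_i)\to0$. Therefore the sum in (\ref{primitive}) is finite in each degree, and $F\in\OO$. The arguments of Sections \ref{sec: division} and \ref{sec: proof} now apply word for word. $\blacksquare$

\subsection{Abstract topological recursion}

A quantum Airy structure in the sense of [KS] has Hamiltonians
$$\HH_i=-y_i+\sum_{j,k}\big(a_{ijk}x^jx^k+2b_{ij}^kx^jy_k+c_i^{jk}y_jy_k\big)+\hbar\varepsilon_i,$$
which satisfy 2) with constant $g_{ij}^k$. Their coefficients are the components of tensors $a\in V^{\otimes3}$, $b:V\to V\otimes V$, $c:V\otimes V\to V$ and $\varepsilon\in V$. So each monomial $y^\alpha$ occurs in only finitely many $\HH_i$, and Proposition \ref{infinite} applies. The equation $\HH_i\psi=0$ becomes
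$$\partial_iF=\sum_{j,k}\Big(a_{ijk}x^jx^k+2b_{ij}^kx^j\partial_kF+c_i^{jk}\big(\partial_jF\,\partial_kF+\hbar\,\partial_j\partial_kF\big)\Big)+\hbar\varepsilon_i.$$
Its Taylor expansion is the abstract topological recursion of [KS], Section 2.5. The tensors computed by the recursion are therefore the Taylor coefficients of the single function $F$, and so they are symmetric.

\begin{exa}
In one variable let $\HH=-y+P$, where $P=ax^2+2bxy+cy^2+\hbar\varepsilon$. Modulo $J$ we may replace a rightmost factor $y$ by $P$. This gives
$$y\equiv ax^2+\hbar\varepsilon+(2bx+cy)P\equiv ax^2+\hbar\varepsilon+2ab\,x^3+2(b\varepsilon+ac)\,\hbar x$$
modulo $J+\D_{\ge4}$. Hence, up to terms of degree at least $5$,
$$F=\frac{a}{3}\,x^3+\hbar\varepsilon x+\frac{ab}{2}\,x^4+(b\varepsilon+ac)\,\hbar x^2.$$
\end{exa}

\vspace{3mm}

{\bf References}

\vspace{2mm}

[ABCO] J. E. Andersen, G. Borot, L. O. Chekhov, N. Orantin, The ABCD of topological recursion, arXiv:1703.03307.

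\vspace{2mm}

[BBD] G. Borot, V. Bouchard, S. S. Datta, Partial Airy ideals and coloured blobbed topological recursion, arXiv:2610.33232.

\vspace{2mm}

[BCHORS] V. Bouchard, P. Ciosmak, L. Hadasz, K. Osuga, B. Ruba, P. Su{\l}kowski, Super quantum Airy structures, arXiv:1907.08913.

\vspace{2mm}

[BCJ] V. Bouchard, T. Creutzig, A. Joshi, Airy ideals, transvections and $\mathcal{W}(\mathfrak{sp}_{2N})$-algebras, arXiv:2207.04336.

\vspace{2mm}

[BGKP] V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich, Quantization of line bundles on Lagrangian subvarieties, arXiv:1403.3493.

\vspace{2mm}

[Bou] V. Bouchard, Les Houches lecture notes on topological recursion, arXiv:2409.06657.

\vspace{2mm}

[KS] M. Kontsevich, Y. Soibelman, Airy structures and symplectic geometry of topological recursion, Proc. Sympos. Pure Math. 100 (2018), 433--489, arXiv:1701.09137.

\end{document}
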